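# A short proof of the subsolution theorem for quaternionic $k$-Hessian equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ma, Zhou and Zhu proved that the Dirichlet problem for the quaternionic $k$-Hessian equation has a smooth solution whenever it has a smooth admissible subsolution. We give a short proof of this theorem. The estimates use no quaternionic algebra and no identities for $\sigma_k$. They use only that the operator is concave, homogeneous, elliptic, and invariant under a group acting transitively on the unit sphere, so they prove the theorem for this whole class of operators.

## 1. Introduction

Identify $\mathbb H^n$ with $\mathbb R^{4n}$ by $q_j=\sum_{\mu=0}^3x_{j\mu}\mathbf i_\mu$, where $(\mathbf i_\mu)=(1,\mathbf i,\mathbf j,\mathbf k)$. The quaternionic Hessian of a real function $u$ is $\frac14(\partial_{\bar q_j}\partial_{q_l}u)=H(D^2u)$, where
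$$H(S)_{jl}=\frac14\sum_{\mu,\mu'}S_{j\mu,\,l\mu'}\,\mathbf i_\mu\bar{\mathbf i}_{\mu'}. \tag{1}$$
This matrix is hyperhermitian. Let $\sigma_j$ denote the $j$-th elementary symmetric function of its $n$ real eigenvalues. The function $u$ is *$k$-admissible* if $\sigma_1,\dots,\sigma_k>0$.

**Theorem 1** (Ma–Zhou–Zhu [MZZ]). *Let $2\le k\le n$, let $\Omega\subset\mathbb H^n$ be a bounded domain with smooth boundary, and let $\varphi\in C^\infty(\partial\Omega)$. Let $f\in C^\infty(\overline\Omega\times\mathbb R)$ satisfy $f>0$ and $f_z\ge0$. Suppose that $\underline u\in C^\infty(\overline\Omega)$ is $k$-admissible in $\Omega$, with $\sigma_k(H(D^2\underline u))\ge f(q,\underline u)$ in $\Omega$ and $\underline u=\varphi$ on $\partial\Omega$. Then*
$$\sigma_k(H(D^2u))=f(q,u)\ \text{ in }\Omega,\qquad u=\varphi\ \text{ on }\partial\Omega$$
*has a unique $k$-admissible solution $u\in C^\infty(\overline\Omega)$, and $u\ge\underline u$.*

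We deduce this from a statement about real symmetric matrices. Let $\mathcal S$ be the space of such matrices of size $N\ge2$, with $\langle S,S'\rangle=\operatorname{tr}(SS')$. Consider a pair $(\Gamma,F)$ with the following properties.

* **(F1)** $\Gamma\subset\mathcal S$ is an open convex cone containing the positive definite matrices, and $\operatorname{tr}S>0$ on $\Gamma$.
* **(F2)** $F\in C^\infty(\Gamma)\cap C(\overline\Gamma)$ is concave, homogeneous of degree one, positive in $\Gamma$ and zero on $\partial\Gamma$. Its gradient $F'(S)$ is positive definite for $S\in\Gamma$.
* **(F3)** $\Gamma$ and $F$ are invariant under $S\mapsto QSQ^\top$ for all $Q$ in a closed subgroup $G\subset O(N)$ that is transitive on the unit sphere.

We set $F=0$ outside $\Gamma$, so that $F(S)>0$ means exactly that $S\in\Gamma$.

**Theorem 2.** *Assume (F1)–(F3). Let $\Omega\subset\mathbb R^N$ be a bounded domain with smooth boundary, and let $g\in C^\infty(\overline\Omega\times\mathbb R)$ satisfy $g>0$ and $g_z\ge0$. If $\underline u\in C^\infty(\overline\Omega)$ satisfies $F(D^2\underline u)\ge g(x,\underline u)$ in $\Omega$, then*
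$$F(D^2u)=g(x,u)\ \text{ in }\Omega,\qquad u=\underline u\ \text{ on }\partial\Omega$$
*has a unique solution $u\in C^\infty(\overline\Omega)$, and $u\ge\underline u$.*

### Previous results

For $k=n$, smooth solvability is due to Alesker [A] on the ball and to Zhu [Z] under the subsolution hypothesis; see also [MZ]. Harvey and Lawson [HL1] obtained continuous solutions for all $k$ on suitably convex domains. For $2\le k<n$, the only earlier proof of Theorem 1 known to me is that of [MZZ].

The real analogue goes back to [CNS, G1, T] and the complex analogue to [CKNS, G2, L]. The octonionic Monge–Ampère equation is treated in [MWZ]. Condition (F3) is the "spherical transitivity" of [HL2].

### What is new

The contribution is the proof and, to my knowledge, the generality of Theorem 2. The proof differs from that of [MZZ] in four places.

1. **Double normal derivative.** The argument in [MZZ, §§3.3, 3.4, 5] uses a block expansion of $\sigma_k$, the dual of the tangential Gårding cone, two-sided bounds for $\sigma_{k-1}$, Newton's inequalities, and a barrier with a quadratic gradient term. We replace all of these by one extremal number $M$ and one elementary matrix lemma (Lemma 3), applied once in each direction. The idea of working first at an extremal boundary point is Trudinger's [T].

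2. **Mixed derivatives.** The tangential fields in [MZZ] produce second order commutator terms, which are absorbed using a quaternionic matrix inequality (their Lemma 4.4) and another quadratic term. We differentiate along infinitesimal symmetries of the operator, so there is no commutator. This device is due to [CNS] for $O(N)$; see [ITW, DS] for related uses. It is used for $\mathrm{Spin}(9)$ in [MWZ].

3. **Barrier.** We first make the subsolution strict by solving one linear equation. The solution minus the subsolution is then itself a barrier, in the spirit of [GS], and no barrier built from the distance function is needed. One lemma (Lemma 5) serves both boundary estimates.

4. **Algebra.** Moore determinants, mixed discriminants and Newton tensors do not appear. Quaternions enter only in the short Section 2.

### Results used

No result of [MZZ] is used. Besides textbook facts (the spectral theorem for hyperhermitian matrices, Birkhoff's theorem on doubly stochastic matrices, and the linear maximum principle and Schauder theory [GT]), we use two classical results.

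**Gårding's cone** ([Gå], [CNS, §1]). The set $\gamma_k=\{\lambda\in\mathbb R^n:\sigma_1(\lambda),\dots,\sigma_k(\lambda)>0\}$ is convex. On it $F_0=\sigma_k^{1/k}$ is concave and has positive partial derivatives, and $F_0=0$ on $\partial\gamma_k$.

**The global Evans–Krylov estimate** ([CC, Chapters 6, 8, 9], [SS, Theorem 1.4(b)]). Let $\widehat F:\mathcal S\to\mathbb R$ be concave and uniformly elliptic, with $\widehat F(0)=0$. There are $\theta\in(0,1)$ and $C$, depending only on $\widehat F$ and $\Omega$, such that every $u\in C^\infty(\overline\Omega)$ satisfies
$$\|u\|_{C^{2,\theta}(\overline\Omega)}\le C\big(\|u\|_{C^0(\overline\Omega)}+\|\widehat F(D^2u)\|_{C^{0,1}(\overline\Omega)}+\|u|_{\partial\Omega}\|_{C^3(\partial\Omega)}\big).$$

## 2. Theorem 2 implies Theorem 1

Let $N=4n$, and let $G=\mathrm{Sp}(n)\subset O(4n)$ be the group of quaternionic unitary matrices. It is transitive on the unit sphere by Gram–Schmidt. For $\xi\in\mathbb H^n=\mathbb R^{4n}$ and the real rank one matrix $\xi\otimes\xi$, formula (1) reads
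$$H(\xi\otimes\xi)=\tfrac14\,\xi\xi^*. \tag{2}$$
Every $S\in\mathcal S$ is a sum $\sum s_i\,\xi_i\otimes\xi_i$ over a real orthonormal eigenbasis. So (2) shows that $H(S)$ is hyperhermitian, that $\operatorname{tr}H(S)=\frac14\operatorname{tr}S$, that $H(S)>0$ if $S>0$, and that $H(QSQ^\top)=QH(S)Q^*$ for $Q\in G$.

Let $\lambda(S)$ be the ordered vector of eigenvalues of $H(S)$, and put
$$\Gamma=\{S:\lambda(S)\in\gamma_k\},\qquad F(S)=F_0(\lambda(S))\quad(S\in\Gamma).$$
The power sums of $\lambda(S)$ are the polynomials $\operatorname{Re}\operatorname{tr}H(S)^m$, so each $\sigma_j(\lambda(S))$ is a polynomial in $S$. This gives everything in (F1)–(F3) except convexity, concavity and $F'>0$.

For these we use Davis's argument [D]. For $Q\in G$ let $d_Q(S)\in\mathbb R^n$ be the diagonal of $QH(S)Q^*$, which is linear in $S$. Writing $QH(S)Q^*=U\operatorname{diag}(\lambda(S))U^*$ with $U\in G$ gives
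$$d_Q(S)_j=\sum_l|U_{jl}|^2\lambda_l(S).$$
The matrix $(|U_{jl}|^2)$ is doubly stochastic, so $d_Q(S)$ is a convex combination of permutations of $\lambda(S)$. For a suitable $Q$ it equals $\lambda(S)$. Since $\gamma_k$ and $F_0$ are symmetric, it follows that
$$\Gamma=\bigcap_{Q\in G}d_Q^{-1}(\gamma_k),\qquad F=\min_{Q\in G}F_0\circ d_Q\ \text{ on }\Gamma .$$
Thus $\Gamma$ is convex and $F$ is concave. If $Q$ attains the minimum at $S$, then $F$ and $F_0\circ d_Q$ have the same gradient at $S$. By (2),
$$\langle F'(S),\xi\otimes\xi\rangle=\tfrac14\sum_j\partial_jF_0(d_Q(S))\,|(Q\xi)_j|^2>0\qquad(\xi\ne0).$$
So (F1)–(F3) hold, and Theorem 1 is Theorem 2 with $g=f^{1/k}$. ∎

## 3. Two elementary lemmas

From now on we assume only the hypotheses of Theorem 2. Homogeneity and concavity give, for $S,S'\in\Gamma$,
$$\langle F'(S),S\rangle=F(S),\qquad\langle F'(S),S'\rangle\ge F(S'),\qquad\operatorname{tr}F'(S)\ge F(I)>0. \tag{3}$$
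If $S\in\Gamma$ and $P\ge0$, then $S+P=(S-\delta I)+(P+\delta I)\in\Gamma$, as one sees by taking $\delta>0$ small. Since $F'>0$, the extended function $F$ is nondecreasing on all of $\mathcal S$. It is also continuous, so
$$\mathcal K_R=\{S:|S|\le R,\ F(S)\ge1/R\}$$
is a compact subset of $\Gamma$. Write $\nu\odot b=\nu\otimes b+b\otimes\nu$.

**Lemma 3.** *For every $R>0$ there is $R'$ such that*
$$F(S+\nu\odot b+s\,\nu\otimes\nu)>F(S)$$
*whenever $S\in\mathcal K_R$, $|\nu|=1$, $|b|\le R$ and $s\ge R'$.*

*Proof.* We have $F(S+\nu\otimes\nu)>F(S)$ because $F'>0$. By compactness there is $\delta=\delta(R)>0$ with $F(S+\nu\otimes\nu-\delta I)>F(S)$ for all such $S$ and $\nu$. Cauchy's inequality gives $\nu\odot b\ge-\delta I-\delta^{-1}R^2\,\nu\otimes\nu$. Take $R'=1+R^2/\delta$. ∎

Let $\rho$ be the signed distance to $\partial\Omega$, negative in $\Omega$, and put $\nu=D\rho$ near $\partial\Omega$. Then $\nu$ extends the outer unit normal, $|\nu|=1$, and $(D^2\rho)\nu=0$.

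**Lemma 4.** *There are $r,C>0$ such that for every $p\in\partial\Omega$ there is a smooth map $Q:\overline{B_r(p)}\to G$ with*
$$Q(p)=I,\qquad Q(x)\nu(p)=\nu(x),\qquad\|Q\|_{C^2}\le C.$$

*Proof.* Fix a unit vector $e$. By transitivity, the orbit map $Q\mapsto Qe$ is a submersion of $G$ onto the sphere. So it has a smooth right inverse $\Sigma$ near $e$ with $\Sigma(e)=I$. Choose $Q_0\in G$ with $Q_0e=\nu(p)$, and put $Q(x)=Q_0\,\Sigma(Q_0^\top\nu(x))\,Q_0^\top$. ∎

## 4. Proof of Theorem 2

By continuity $F(D^2\underline u)\ge g(x,\underline u)>0$ on $\overline\Omega$, so $D^2\underline u\in\Gamma$ on $\overline\Omega$. For $0\le t\le1$ put $g_t(x,z)=(1-t)F(D^2\underline u(x))+t\,g(x,z)$ and consider
$$F(D^2u)=g_t(x,u)\ \text{ in }\Omega,\qquad u=\underline u\ \text{ on }\partial\Omega. \tag{$*_t$}$$
Let $u\in C^\infty(\overline\Omega)$ be a solution. Again $D^2u\in\Gamma$ on $\overline\Omega$, and in particular $\Delta u>0$. Put
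$$A=F'(D^2u),\qquad L=\langle A,D^2\,\cdot\,\rangle .$$
In Steps 1–5 we prove $\|u\|_{C^2(\overline\Omega)}\le C$. Here and below, $C$ denotes positive constants independent of $u$, of $t$, and of the boundary point under consideration.

### Step 1. A strict subsolution, and comparison

Solve the linear problem $\langle F'(D^2\underline u),D^2\psi\rangle=1$ in $\Omega$, $\psi=0$ on $\partial\Omega$. Then $\psi\in C^\infty(\overline\Omega)$ and $\psi\le0$. The function $w=\underline u+\delta\psi$ satisfies $F(D^2w)=F(D^2\underline u)+\delta+O(\delta^2)$. So we can fix $\delta>0$, and then $\varepsilon>0$, such that for all $t$
$$F(D^2w-\varepsilon I)\ge F(D^2\underline u)\ge g_t(x,\underline u)\ge g_t(x,w)\quad\text{on }\overline\Omega. \tag{4}$$
By (3) and (4), $Lu=g_t(x,u)$ and $Lw\ge g_t(x,w)+\varepsilon\operatorname{tr}A$. Hence $v=u-w$ satisfies
$$(L-c)v\le-\varepsilon\operatorname{tr}A,\qquad\text{where } c=\int_0^1\partial_zg_t(x,w+sv)\,ds\ge0. \tag{5}$$
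As $v=0$ on $\partial\Omega$, the maximum principle gives $v\ge0$.

The same computation with $\varepsilon=0$ shows that $u$ lies above every subsolution with the same boundary values. This proves uniqueness and the inequality $u\ge\underline u$.

### Step 2. Reduction to the boundary

This step is standard. The function $u$ lies between $w$ and the harmonic extension of its boundary values. Hence $|u|\le C$ and $c\le C$ in $\Omega$, and
$$-C\le v_\nu\le0,\qquad |Du|\le C\quad\text{on }\partial\Omega. \tag{6}$$
Suppose that $\zeta\in C^2(\overline\Omega)$ satisfies $L\zeta\ge-C$ wherever $\zeta>0$. Since $Lw\ge\varepsilon F(I)$, for large $C_1$ the function $\zeta+C_1w$ has no interior maximum at which $\zeta>0$. Therefore $\max_{\overline\Omega}\zeta\le C+\max_{\partial\Omega}\zeta^+$.

Let $e$ be a constant unit vector. Differentiating $(*_t)$ and using the concavity of $F$, we get
$$Lu_e=\partial_eg_t+(\partial_zg_t)\,u_e,\qquad Lu_{ee}\ge(\partial_zg_t)\,u_{ee}-C(1+u_e^2).$$
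As $\partial_zg_t\ge0$, we may take first $\zeta=u_e$ and then $\zeta=u_{ee}$. Because $\Delta u>0$, an upper bound for $D^2u$ also gives a lower bound. Thus
$$\|u\|_{C^1(\overline\Omega)}\le C,\qquad\max_{\overline\Omega}|D^2u|\le C\big(1+\max_{\partial\Omega}|D^2u|\big). \tag{7}$$

### Step 3. The barrier lemma

Let $\mathfrak g$ be the Lie algebra of $G$, which consists of skew-symmetric matrices. For a vector field $X$ write $Xv=X\cdot Dv$.

**Lemma 5.** *Let $p\in\partial\Omega$ and $\Omega_r=\Omega\cap B_r(p)$. Let $X(x)=a+B(x-p)$ with $a\in\mathbb R^N$ and $B\in\mathfrak g$, and let $h\in C^2(\overline{\Omega_r})$. Assume that $1/r$, $|a|$, $|B|$ and $\|h\|_{C^2}$ are at most $C$, and that*
$$Xv\ge h\ \text{ on }\partial\Omega\cap B_r(p),\quad\text{with equality at }p.$$
*Then $\partial_\nu(Xv)(p)\le C$, with a larger constant $C$.*

*Proof.* Let $\Phi_s(x)=p+sa+e^{sB}(x-p)$. By (F3), $F(D^2(u\circ\Phi_s))=F(D^2u)\circ\Phi_s$. Differentiating at $s=0$ gives $L(Xu)=X[g_t(x,u(x))]$, which is bounded by (7). Since $A>0$ and $\operatorname{tr}A\ge F(I)$, the function $\zeta=Xu-Xw-h$ satisfies
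$$|\zeta|\le C,\qquad(L-c)\zeta\le C\operatorname{tr}A\quad\text{in }\Omega_r.$$
Put $\Psi=\zeta+C_1|x-p|^2+C_2v$. First choose $C_1$ so that $\zeta+C_1|x-p|^2\ge0$ on $\partial\Omega_r$. Then use (5) to choose $C_2>0$ so that $(L-c)\Psi\le0$. Since $v\ge0$, the maximum principle gives $\Psi\ge0$ in $\Omega_r$. As $\Psi(p)=0$, we get $\Psi_\nu(p)\le0$. That is, $\partial_\nu(Xv)(p)\le h_\nu(p)-C_2v_\nu(p)\le C$. ∎

### Step 4. Tangential and mixed derivatives

On $\partial\Omega$ we have $Dv=v_\nu\nu$. Differentiating along the boundary shows that $D^2v=v_\nu D^2\rho$ on pairs of tangent vectors. Let $b$ be the tangential part of $(D^2v)\nu$, and let $v_{\nu\nu}=D^2v(\nu,\nu)$. Then on $\partial\Omega$
$$D^2u=T+\nu\odot b+v_{\nu\nu}\,\nu\otimes\nu,\qquad\text{where } T=D^2w+v_\nu D^2\rho. \tag{8}$$
By (6), $|T|\le C$. Taking traces gives $v_{\nu\nu}=\Delta u-\operatorname{tr}T\ge-C$.

To bound $b$, fix $p\in\partial\Omega$ and a unit tangent vector $\tau$ at $p$. With $Q$ from Lemma 4, put
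$$B=\partial_\tau Q(p)\in\mathfrak g,\qquad X(x)=\tau+B(x-p).$$
Differentiating $Q(x)\nu(p)=\nu(x)$ gives $B\nu=(D^2\rho)\tau$ at $p$. The function $X\cdot\nu$ vanishes at $p$, and so does its gradient $B^\top\nu+(D^2\rho)\tau$, because $B^\top=-B$. Hence
$$|Xv|=|v_\nu\,X\cdot\nu|\le C|x-p|^2\quad\text{on }\partial\Omega\cap B_r(p).$$
Apply Lemma 5 to $X$ and to $-X$, with $h=-C|x-p|^2$. At $p$ we have $\partial_\nu(Xv)=D^2v(\tau,\nu)+v_\nu\,B\nu\cdot\nu=b\cdot\tau$, so $|b\cdot\tau|\le C$. We have shown that
$$|T|\le C,\qquad|b|\le C,\qquad v_{\nu\nu}\ge-C\quad\text{on }\partial\Omega. \tag{9}$$

### Step 5. The double normal derivative

Put $\chi(x)=g_t(x,w(x))$. Then $\chi\ge1/C$, $\|\chi\|_{C^2}\le C$, and $F(D^2u)=\chi$ on $\partial\Omega$. Let $M$ be the least nonnegative number such that
$$S:=T+M\,\nu\otimes\nu\quad\text{satisfies}\quad F(S)\ge\chi\ \text{ on all of }\partial\Omega. \tag{10}$$
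By (8), for any value of $M$,
$$S=D^2u-\nu\odot b+(M-v_{\nu\nu})\,\nu\otimes\nu. \tag{11}$$
So Lemma 3, with $R$ depending for the moment on $u$, shows that every large number satisfies (10). A least one exists because $F$ is continuous.

**Claim: $M\le C$.**

We may assume $M>0$. By minimality and compactness, $F(S(p))=\chi(p)$ at some $p\in\partial\Omega$. Take $Q$ from Lemma 4 at this point, and put
$$\kappa=\frac1{\operatorname{tr}F'(S(p))}\le\frac1{F(I)},\qquad E(x)=\kappa\,Q(x)\,F'(S(p))\,Q(x)^\top .$$
The constant matrix $\kappa F'(S(p))$ is positive definite with trace one. Hence $E>0$, $\operatorname{tr}E=1$ and $\|E\|_{C^2}\le C$. By (3) and (F3),
$$\langle E(x),S'\rangle\ge\kappa F(S')\quad\text{for all }S'\in\Gamma, \tag{12}$$
with equality for $x=p$, $S'=S(p)$. On $\overline{\Omega_r}$ define
$$\alpha=\langle E,D^2w\rangle-\kappa\chi+M\langle E,\nu\otimes\nu\rangle,\qquad\eta=\langle E,D^2\rho\rangle .$$
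Taking $S'=S(x)$ in (12) and using (10), we obtain
$$\alpha+\eta\,v_\nu=\langle E,S\rangle-\kappa\chi\ge0\ \text{ on }\partial\Omega\cap B_r(p),\quad\text{with equality at }p. \tag{13}$$

The key point is that the term $M\langle E,\nu\otimes\nu\rangle$ in $\alpha$ is a nonnegative *constant*, because $Q(x)^\top\nu(x)=\nu(p)$. The other terms of $\alpha$, and also $\eta$, are bounded in $C^2$. The constant is bounded as well, since $\alpha(p)=-\eta(p)v_\nu(p)$ is bounded. Therefore
$$\|\alpha\|_{C^2}+\|\eta\|_{C^2}\le C,$$
however large $M$ may be.

Next, (12) with $S'=D^2w-\varepsilon I$, together with (4), gives $\alpha\ge\varepsilon$. So $-\eta(p)v_\nu(p)\ge\varepsilon$, and (6) gives $\eta(p)\ge1/C$. After decreasing $r$, still with $r\ge 1/C$, we have $\eta\ge1/C$ and $e\cdot\nu>0$ on $\overline{\Omega_r}$, where $e=\nu(p)$. Then (13) says that
$$e\cdot Dv=(e\cdot\nu)\,v_\nu\ \ge\ h:=-(e\cdot\nu)\,\alpha/\eta\quad\text{on }\partial\Omega\cap B_r(p),$$
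with equality at $p$. Since $\|h\|_{C^2}\le C$, Lemma 5 with the constant field $X=e$ gives $v_{\nu\nu}(p)\le C$.

By (8) and (9) we now have $D^2u(p)\in\mathcal K_C$. Since $F(S(p))=F(D^2u(p))$, Lemma 3 and (11) force $M-v_{\nu\nu}(p)\le C$. This proves the claim.

By the claim, (9) and (10), we have $S(x)\in\mathcal K_C$ at every $x\in\partial\Omega$. Now read (11) in the other direction:
$$D^2u=S+\nu\odot b+(v_{\nu\nu}-M)\,\nu\otimes\nu .$$
Since $F(D^2u)=\chi\le F(S)$, Lemma 3 forces $v_{\nu\nu}-M\le C$ on all of $\partial\Omega$. With (7), (8) and (9), this gives
$$\|u\|_{C^2(\overline\Omega)}\le C.$$

### Step 6. The continuity method

This step is also standard. The Hessians of all smooth solutions of $(*_t)$ now lie in one compact set $\mathcal K=\mathcal K_C\subset\Gamma$. As in [MZZ, §6.1], put
$$\widehat F(S)=\min_{S'\in\mathcal K}\langle F'(S'),S\rangle\qquad(S\in\mathcal S).$$
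This function is concave and uniformly elliptic, and by (3) it equals $F$ on $\mathcal K$. So $\widehat F(D^2u)=g_t(x,u)$, and the Evans–Krylov estimate gives $\|u\|_{C^{2,\theta}(\overline\Omega)}\le C$.

Every $C^{2,\theta}(\overline\Omega)$ solution of $(*_t)$ has its Hessian in a compact subset of $\Gamma$, so it lies in $C^\infty(\overline\Omega)$ by Schauder theory. Consider the set of $t\in[0,1]$ for which such a solution exists.

* It contains $0$, with $u=\underline u$.
* It is closed, by the uniform $C^{2,\theta}$ bound and the Arzelà–Ascoli theorem.
* It is open, by the implicit function theorem. Indeed, since $\partial_zg_t\ge0$, the linearization $L-\partial_zg_t$ is an isomorphism from $\{\zeta\in C^{2,\theta}(\overline\Omega):\zeta|_{\partial\Omega}=0\}$ onto $C^\theta(\overline\Omega)$ [GT, Theorem 6.14].

Hence $(*_1)$ has a smooth solution. Uniqueness and $u\ge\underline u$ were shown in Step 1. This proves Theorem 2, and with it Theorem 1. ∎

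## 5. Two by-products

**Flat quotients.** Away from small balls centred on $\partial\Omega$, the proof uses only functions on $\Omega$ and constant vector fields. It therefore applies unchanged to a relatively compact domain with nonempty smooth boundary in a quotient of $\mathbb R^N$ by a discrete group of translations. This recovers [MZZ, Theorem 6.1].

**Invariant hyperbolic polynomials.** Let $G\subset O(N)$ be closed and transitive on the sphere. Let $P$ be a $G$-invariant homogeneous polynomial of degree $m\ge1$ on $\mathcal S$, hyperbolic with respect to $I$, with $P(I)>0$. Suppose that its Gårding cone $\Gamma$, the component of $\{P>0\}$ containing $I$, contains the positive definite matrices. *Then Theorem 2 applies to $F=P^{1/m}$.*

Indeed, by [Gå], $\Gamma$ is convex, $F$ is concave, and $P$ is hyperbolic with respect to every $S\in\Gamma$. The average of $QSQ^\top$ over $G$ is $(\operatorname{tr}S/N)I$ and lies in $\Gamma$. Since $I\in\Gamma$ and $0\notin\Gamma$, this gives $\operatorname{tr}S>0$.

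For $\xi\ne0$, hyperbolicity gives $P(S+s\,\xi\otimes\xi)=P(S)\prod_j(1+s\mu_j)$ with real $\mu_j$. These are nonnegative, because the ray $s\ge0$ lies in $\Gamma$. They are not all zero, since otherwise the whole line would lie in $\Gamma\subset\{\operatorname{tr}>0\}$. Hence $F'(S)>0$, and (F1)–(F3) hold.

One example is the $U(n)$-invariant Lagrangian Monge–Ampère operator, for which Harvey and Lawson [HL3] obtained continuous solutions.
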